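\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\DD}{{\cal D}}
\newcommand{\ZZ}{{\mathbb Z}}
\begin{document}
\thispagestyle{empty}

\centerline{\large\bf CHL Compactifications and Their Magnetic Duals}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
Chaudhuri and Polchinski observed that symplectic and odd orthogonal gauge groups appear in electric-magnetic dual pairs in the four-dimensional $\ZZ_2$ CHL moduli space. We settle the corresponding question at every point of all 21 cyclic CHL moduli spaces that are level matched and have a heterotic Fricke dual. We give a closed formula for the massless gauge bosons, and prove that the gauge {\em algebra} at the dual point is always the magnetic dual. In 17 moduli spaces the same is true of the gauge {\em group}, with its global form and Kac-Moody levels. In the other four, which include the standard $\ZZ_4$ and $\ZZ_8$ models, there are groups whose magnetic dual occurs in none of the 21, and we determine them all. We also show that, below nine dimensions, the full list of $\ZZ_2$ gauge algebras is self-dual {\em only} in four dimensions.
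\end{abstract}

\bigskip\bigskip
\vskip 0.1in
A strong-weak coupling duality of string theory can be tested without leaving weak coupling. If a gauge group appears somewhere in a moduli space of 4d N=4 vacua, then its Goddard-Nuyts-Olive (GNO) dual \cite{gno}, obtained by exchanging roots with coroots, ought to appear in the dual moduli space. The CHL strings \cite{chl} gave an early instance of this test. Their enhanced symmetry points include the family ${\rm Sp}(10-n)\times SO(17-2D+2n)$, $0\le n\le 10-D$, which is mapped to itself when the spacetime dimension is $D=4$ \cite{cp,talk}. (Here ${\rm Sp}(j)$ has rank $j$.) The review \cite{talk} points out that further progress needs a classification of the enhanced symmetry points in the other CHL moduli spaces. My purpose is to supply it for a large class of them, and to carry out the test at every point. The derivation is perturbative and assumes no duality conjecture.

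\vskip 0.1in
Let me first say which compactifications I mean. Let $\Gamma$ be the Narain lattice of $T^4$, of signature $(20,4)$ and with norm $p_L^2-p_R^2$. Let $g$ be an automorphism of order $N$ acting only on the left-movers. I write $K=\Gamma^g$ for its fixed lattice, and require that $K^\perp$ contain no vector of norm 2. The Frame shape $\prod a^{m_a}$ is defined by $\det(t-g)=\prod_{a|N}(t^a-1)^{m_a}$. Set
\begin{equation}
\eta_g(\tau)=\prod_{a|N}\eta(a\tau)^{m_a},\qquad \kappa=\sum_a m_a,\qquad
\epsilon_d=\frac1{24}\sum_a m_a\frac{\gcd(a,d)^2}{a}.
\end{equation}
Lift $g$ to the worldsheet theory so that it fixes the vertex operators with momentum in $K$. The CHL model is the orbifold of $T^4\times S^1\times S^1$ by $g$ combined with a shift of order $N$ on the first circle. It has $r=\kappa-2$ vector multiplets. Its electric charges fill the dual $L^*$ of the lattice
\begin{equation}
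L=K\oplus U(N)\oplus U ,
\end{equation}
of signature $(r,6)$ \cite{pv}. Here $U$ is the hyperbolic plane, and $(N)$ multiplies the quadratic form by $N$. A point of the moduli space is a negative six-plane $\Pi\subset L\otimes{\mathbb R}$.

\vskip 0.1in
I consider the Frame shapes in the list of Persson and Volpato \cite{pv} with $\epsilon_1=1/N$. These are the level matched models whose image under $S\to-1/NS$ is proposed there to be heterotic again, with the reversed shape $g'$, $m'_a=m_{N/a}$. Throughout, $d$ and $k$ are complementary divisors, $dk=N$. For each shape, $\epsilon_d$ is either $1/k$ or $0$. The table lists the {\em allowed levels}, meaning the $k$ with $\epsilon_d=1/k$. Shapes without an arrow have $g'=g$.
\begin{center}
\begin{tabular}{l|l}
Frame shape & allowed levels\\ \hline
$1^{24},\ 1^82^8,\ 1^63^6,\ 1^45^4,\ 1^22^23^26^2,\ 1^37^3$ & all $k|N$\\
$1^211^2,\ 1^12^17^114^1,\ 1^13^15^115^1$ & all $k|N$\\
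$1^42^24^4\ (\star),\quad 1^22^14^18^2\ (\star)$ & all $k|N$\\
$1^82^{-8}4^8,\ 1^42^{-2}4^{-2}8^4,\ 1^33^{-2}9^3$ & $1,N$\\
$1^22^{-2}3^24^26^{-2}12^2$ & $1,3,4,12$\\
$1^52^{-4}3^16^4\leftrightarrow 1^42^13^{-4}6^5$ & $1,2,6\leftrightarrow1,3,6$\\
$1^32^{-2}5^110^2\leftrightarrow 1^22^15^{-2}10^3$ & $1,2,10\leftrightarrow1,5,10$\\
$1^12^23^14^{-2}12^2\ (\star)\leftrightarrow 1^23^{-2}4^16^212^1\ (\star)$ & $1,2,4,6,12\leftrightarrow1,2,3,6,12$
\end{tabular}
\end{center}
For even $N$ the involution $g^{N/2}$ has shape $1^82^8$ or $1^{-8}2^{16}$, according as $\epsilon_{N/2}$ is $1/2$ or $0$. It never has shape $2^{12}$, so the lift of $g$ has order $N$. The table includes all the cyclic orbifolds associated with symplectic automorphisms of K3, the setting of \cite{cl}.

\vskip 0.1in
Part of the story is known. Mikhailov \cite{mik} explained the self-duality of the $\ZZ_2$ model by the isometry $L\cong L^*(2)$. Persson and Volpato \cite{pv} proposed Fricke S-duality, and verified $L\cong L^*(N)$ for all the shapes with $g'=g$. Parra De Freitas and Tarazi \cite{pt} have recently extended such lattice tests to vacua without vector multiplets. For $N=2,3,5,7$, Bossard, Cosnier-Horeau and Pioline \cite{bcp} identified the gauge bosons and used the Fricke invariance of $\Theta_L/\eta_g$. I borrow that function from them. For the permutation shapes of squarefree order the gauge bosons can be read off from the work of Scheithauer and M\"oller \cite{sch}, and the duality then follows from \cite{pv}. The relevant modular forms for the standard $\ZZ_4$ and $\ZZ_8$ models are constructed in \cite{dsw}, and gauge groups in six and seven dimensions are studied in \cite{fp}. To my knowledge, what is new below is the uniform formula for the gauge bosons and the comparison of gauge groups in the remaining models, together with the exceptions that it reveals.

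\vskip 0.1in
An isometry of charge lattices does not settle the matter. The simplest illustration is the $\ZZ_4$ model $1^42^24^4$, for which \cite{gs}
\begin{equation}
L=U^3\oplus U(4)^3\oplus\ZZ u_1\oplus\ZZ u_2,\qquad u_1^2=u_2^2=2 .
\end{equation}
Clearly $L\cong L^*(4)$. At a generic $\Pi$ orthogonal to $u_1$ the gauge group is $SU(2)\times U(1)^{13}$, with $SU(2)$ at level one. GNO duality predicts $SO(3)\times U(1)^{13}$ at level four. But the obvious isometry $L\cong L^*(4)$ takes $u_1$ to itself, so we find $SU(2)$ at level one again. We will see that this is essentially the only thing that can go wrong.

\vskip 0.1in
I use three standard properties of asymmetric orbifolds \cite{nsv}. Write $\DD=L^*/L$, $Q(\alpha)=\alpha^2/2$, $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. Let $\Theta_X=\sum_{\alpha\in X}q^{\alpha_L^2/2}\bar q^{\,\alpha_R^2/2}$, where $\alpha_R$ is the projection on $\Pi$. Choose a null basis $z,z'$ of $U(N)$. A charge has the form $v+(mz+wz')/N$ plus a vector of $U$, with $v\in K^*$, and I denote its class in $\DD$ by $(v,w,m)$. The integer $w$ labels the twisted sector. Level matching gives $NQ(\gamma)\in\ZZ$ for every $\gamma\in\DD$.

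First, the states with right-movers in their supersymmetric ground state are counted by $\sum_\gamma\Theta_{L+\gamma}F_\gamma(\tau)$. The $F_\gamma$ have non-negative integer coefficients and do not depend on $\Pi$, and $F_0=q^{-1}+\cdots$. Call $\alpha\in L^*$ a {\em root} if $\alpha^2>0$ and $q^{-\alpha^2/2}$ occurs in $F_\alpha$. A root gives a massless vector multiplet exactly when $\alpha\perp\Pi$, and then belongs to an $su(2)$ current algebra of some level $k$. Therefore it has multiplicity one, $\alpha^2=2/k$, and the coroot $\alpha^\vee=k\alpha$ lies in $L$. Moreover $2\alpha$ is not a root, and the reflection in $\alpha$ preserves the $F_\gamma$. The gauge group ${\sf G}(\Pi)$, graviphotons included, is the compact connected group with character lattice $L^*$ whose roots are those orthogonal to $\Pi$.

Second, this partition function is assembled from modular covariant blocks. Multiplied by $\tau_2^3$, it equals $N^{-1}\sum_{w,j}B_{w,j}\vartheta_{w,j}$, with $w,j$ taken mod $N$ and
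\begin{equation}
\begin{aligned}
\vartheta_{w,j}&=\tau_2^{1/2}\sum_m e(jm/N)\,\Theta_{U(N)+(w,m)},\\
B_{w,j}&=\tau_2^{5/2}\sum_{v,m} e(-jm/N)\,\Theta_{(K\oplus U)+v}\,F_{(v,w,m)} .
\end{aligned}
\end{equation}
For $M\in SL(2,\ZZ)$ we have $\vartheta_{w,j}|M=\vartheta_{(w,j)M}$ in weight $0$ and $B_{w,j}|M=B_{(w,j)M}$ in weight $-4$. If $j$ is a unit mod $N$, then $B_{0,j}=\tau_2^{5/2}\Theta_{K\oplus U}/\eta_g$. These identities persist with a chemical potential for the charge, so we may compare their terms charge by charge.

Third, let $\gcd(w,N)=d$. The momenta $p$ of the $g^w$-twisted sector fill a coset of $(\Gamma^{g^d})^*$. A state contributes to the $F_\gamma$ with exponent $-\epsilon_d+p_\perp^2/2+(\mbox{oscillators})$, where $p_\perp$ is the purely left-moving component of $p$ orthogonal to $K$. The ground state for each $p$ has degeneracy $\delta(g^d)$, with $\delta(h)^2=\det{}'(1-h)/|\det\Gamma^h|$.

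\vskip 0.1in
Now define, for an integer $c$,
\begin{equation}
G_c(\alpha)=\frac1{|\DD|}\sum_{\mu\in\DD}e\big(-cQ(\mu)-\mu\cdot\alpha\big),\qquad
f_c(\tau)=\frac{\eta_g\big(\tau/(c\tau+1)\big)}{(c\tau+1)^{\kappa/2}} .
\end{equation}
The number $\kappa$ is even for every shape in the table, and $f_d=a_d\,q^{\epsilon_d}+\cdots$ with $a_d\ne0$. Call a root $\alpha$ {\em split} if $\alpha/2\in L^*$. The results are as follows.

\vskip 0.1in\noindent
{\bf Theorem 1.} {\em A vector $\alpha\in L^*$ is a root if and only if, for some allowed level $k$, it has norm $2/k$, it has order exactly $k$ in $\DD$, and $G_d(\alpha)/a_d$ is real and positive. The last condition holds automatically when $\gcd(d,k)=1$.}

\vskip 0.1in\noindent
{\bf Theorem 2.} {\em The lattice of the model $g'$ is isometric to $L'=\sqrt N L^*$. Use any isometry to identify the two moduli spaces. Then the roots of the model $g'$ are}
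\begin{equation}\label{dual}
\alpha^\vee/\sqrt N\quad(\alpha\ \mbox{a non-split root}),\qquad
2\alpha^\vee/\sqrt N\quad(\alpha\ \mbox{a split root}).
\end{equation}
{\em Split roots exist exactly in the four models marked $(\star)$, and when massless they are the long roots of an $sp(1)$ or $sp(2)$ factor. At every point $\Pi$:}
\begin{enumerate}
\item[(a)] {\em The Lie algebra of ${\sf G}'(\Pi)$ is the GNO dual of that of ${\sf G}(\Pi)$.}
\item[(b)] {\em If no split root is massless, ${\sf G}'(\Pi)$ is the GNO dual group of ${\sf G}(\Pi)$, and a root of level $k$ corresponds to one of level $N/k$.}
\item[(c)] {\em If a split root is massless, the GNO dual group of ${\sf G}(\Pi)$ occurs at no point of any of the 21 moduli spaces.}
\end{enumerate}

\vskip 0.1in
The proof begins with the sector $w=1$, where $p_\perp=0$ and $\epsilon_1=1/N$. There is a ground state for every $v$, and level matching fixes its $m$. Hence every vector of norm $2/N$ with $w=1$ is a root, of multiplicity $\delta(g)$. It follows that $\delta(g)=1$, that is, $|\det K|=\prod a^{m_a}$. If $k$ is an allowed level, the same argument applies to the CHL model built from $g^d$, and gives $\delta(g^d)=1$. In a sector with $\gcd(w,N)=d$, the exponent $-1/k$ requires $k$ to be allowed and $p_\perp=0$, with no oscillators. Thus
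\begin{equation}\label{one}
\sum_{m\bmod N}\big[q^{-1/k}\big]F_{(v,w,m)}\le1\qquad\mbox{if }\gcd(w,N)=d ,
\end{equation}
where $[q^s]$ extracts a coefficient.

\vskip 0.1in
Next consider the function of weight $-4$
\begin{equation}
Y=\tau_2^3\,\Theta_L/\eta_g ,\qquad\mbox{and the matrices}\quad M_c=\begin{pmatrix}1&0\\c&1\end{pmatrix}.
\end{equation}
Since $M_c\tau=-1/(-c-1/\tau)$, two Poisson resummations give
\begin{equation}\label{cusp}
Y|M_c=\tau_2^3\sum_{\gamma\in\DD}\Theta_{L+\gamma}\,G_c(\gamma)/f_c .
\end{equation}
Let $C_c(\alpha)=[q^{-\alpha^2/2}]\,G_c(\alpha)/f_c$. This is invariant under all isometries of $L$, and $C_{-c}$ is the complex conjugate of $C_c$. For $\alpha^2=2/k$, the number $C_d(\alpha)$ is $G_d(\alpha)/a_d$ if $k$ is allowed, and zero otherwise.

\vskip 0.1in\noindent
{\bf Lemma 1.} {\em Let $\alpha^2=2/k$ and $\gcd(w,N)=d$. Then $\alpha$ is a root if and only if $C_d(\alpha)>0$. If $\gcd(d,k)=1$, it suffices that $C_d(\alpha)\ne0$.}

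\vskip 0.05in\noindent
{\em Proof.} Choose a unit $j_0$ mod $N$ with $j_0d\equiv w$. We have $Y=B_{0,j_0}\,N^{-1}\sum_j\vartheta_{0,j}$, and so
\[
Y|M_d=B_{w,j_0}\;N^{-1}\sum_j\vartheta_{jd,j}.
\]
Only the terms with $j\equiv j_0$ mod $k$ contribute to the class $(v,w,m)$ of $\alpha$. For these, $N^{-1}\sum e(jm/N)$ vanishes unless $d|m$, when it equals $e(j_0m/N)/k$. Comparison with (\ref{cusp}) shows that $C_d(\alpha)=0$ unless $d|m$, in which case
\begin{equation}
C_d(\alpha)=\frac1k\sum_{m'\bmod N}e\big(j_0(m-m')/N\big)\,\big[q^{-1/k}\big]F_{(v,w,m')} .
\end{equation}
By (\ref{one}) at most one $m'$ contributes. So $C_d(\alpha)>0$ exactly when $d|m$ and $m'=m$ contributes. A root of level $k$ has $d|m$ automatically, since $k\alpha\in L$. This proves the first claim.

Suppose now that $C_d(\alpha)\neq0$, so that $d|m$ and some $m'$ contributes. Its class has $Q\equiv1/k$. Adding a vector of $U$ we find in it a vector of norm $2/k$, which is a root, and hence $d|m'$. Equality of $Q$ on the two classes gives $k|(m-m')$. If $d$ and $k$ are coprime, then $m\equiv m'$ mod $N$. $\Box$

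\vskip 0.1in
The restriction on $w$ is removed by the gauge symmetry itself, through an argument in the style of Eichler.

\vskip 0.1in\noindent
{\bf Lemma 2.} {\em If $\alpha\in L^*$ has order $k$ in $\DD$, some product of reflections in roots takes it to a vector with $\gcd(w,N)=d$.}

\vskip 0.05in\noindent
{\em Proof.} Write $\sqrt NL^*=P\oplus U$, where $P=\sqrt N(K^*\oplus U)$ is even. Then $\sqrt N\alpha=(y;w,m)$ has norm $y^2+2wm$. The order of $\alpha$ is $k$ precisely when $d$ is the greatest common divisor of $N$, $w$, $m$ and all $y\cdot x$, $x\in P$. For each $x\in P$ the vector $(x;1,1-x^2/2)/\sqrt N$ is a root, as we saw above. Reflection in it replaces $w$ by $d\,\phi(x)$, where
\[
\phi(x)=\big(w\,x^2/2-y\cdot x-m\big)/d .
\]
For $x=0$ it sends $(w,m)$ to $(-m,-w)$. We need $\phi(x)$ coprime to $k$. By the Chinese remainder theorem we may choose $x$ separately modulo each prime $p|k$. Modulo such a prime, $w/d$, $m/d$ and the linear form $x\mapsto y\cdot x/d$ do not all vanish.

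Suppose $p$ is the smallest prime factor of $N$. After reflecting once with $x=0$ if necessary, either $m/d\not\equiv0$, or $w/d\equiv m/d\equiv0$. In the first case take $x\equiv0$. In the second, $\phi$ is a non-zero linear form mod $p$.

Any other $p$ is odd, divides $N$ only once, and divides $\prod a^{m_a}=|\det K|$, as the table shows. Hence $x^2/2$ is not identically zero mod $p$ on $P$. So $\phi$ is a non-zero polynomial of degree at most $2<p$, and it takes a non-zero value. $\Box$

\vskip 0.1in
Being a root and the value of $C_d$ are both invariant under these reflections. Lemmas 1 and 2 therefore prove Theorem 1 for all vectors of norm $2/k$ and order $k$. For its last sentence, suppose $\gcd(d,k)=1$. Then $\DD=\DD_d\oplus\DD_k$, where $dQ=0$ on $\DD_d$, the form $dQ$ is non-degenerate on $\DD_k$, and $\alpha\in\DD_k$. So $G_d(\alpha)\ne0$, and the second part of Lemma 1 applies. Roots of order smaller than their level will be excluded after Lemma 4.

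\vskip 0.1in
The criterion was put in this form because it is manifestly dual. Let $Y'$ and $C'$ be built from the lattice $L'=\sqrt NL^*$ and from $\eta_{g'}$, with the same $\Pi$.

\vskip 0.1in\noindent
{\bf Lemma 3.} {\em Let $\alpha^2=2/k$ and $k\alpha\in L$, and put $\alpha'=k\alpha/\sqrt N$, a vector of norm $2/d$ in $L'^*$. Then $C'_k(\alpha')$ is a positive multiple of $\overline{C_d(\alpha)}$.}

\vskip 0.05in\noindent
{\em Proof.} Under $\tau\to-1/N\tau$, up to positive constants,
\[
\Theta_L\to(-i\tau)^{r/2}(i\bar\tau)^3\,\Theta_{L'},\qquad
\eta_g\to(-i\tau)^{1+r/2}\,\eta_{g'},\qquad \tau_2\to\tau_2/|\tau|^2 .
\]
Thus $Y'(\tau)$ is a positive multiple of $\tau^4\,Y(-1/N\tau)$. Now
\[
\begin{pmatrix}0&-1\\N&0\end{pmatrix}M_k=-M_{-d}\begin{pmatrix}k&1\\0&d\end{pmatrix}.
\]
So $(Y'|M_k)(\tau)$ is a positive multiple of $(Y|M_{-d})\big((k\tau+1)/d\big)$. The level matched term of charge $\alpha$ in $Y|M_{-d}$ is $\tau_2^3\,C_{-d}(\alpha)\exp(-2\pi\tau_2\alpha_R^2)$. It depends only on $\tau_2$, so the substitution produces no phase. It becomes the level matched term of charge $\sqrt{k/d}\;\alpha=\alpha'$. $\Box$

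\vskip 0.1in
We can now identify $L'$ with the lattice of the model $g'$. For $g'=g$ this is the result of \cite{pv} quoted above. For the three pairs, take $g$ to be the left member and let $p$ be the odd prime dividing $N$. Both lattices are even, contain $U$, and have the same signature and determinant. By Nikulin's uniqueness theorem \cite{nik} it suffices to compare their discriminant forms. I use Milgram's formula, which says that $\sum_\mu e(Q(\mu))$ has phase $e(s/8)$ with $s=r-6$. For any finite quadratic form I call the corresponding $s$ mod 8 its signature. The {\em even blocks} on $(\ZZ_{2^j})^2$ are $xy/2^j$ and $(x^2+xy+y^2)/2^j$, of signatures $0$ and $4j$.

Put $\ell=N/p$. The model $g$ has a root $\beta$ of level $\ell$ in a class $(0,p,m)$, with $p|m$ and $m/p\equiv p^{-1}$ mod $\ell$, by the coprime case of Theorem 1. Then $\beta'$ has norm $2/p$ and order $p$, and $C'_\ell(\beta')>0$ by Lemma 3. In the model $g'$, the vectors of norm $2/p$ and order $p$ are roots, so they too have $C_\ell>0$. For such a vector in either lattice, completing the square shows that $G_\ell$ is a positive multiple of $e(\bar\ell/p)\sum_{\mu\in\DD_p}e(-\ell Q(\mu))$, where $\bar\ell\ell\equiv1$ mod $p$. The two $p$-parts therefore have the same Gauss sum. They are elementary and of equal order, so they are isomorphic.

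The 2-parts consequently have the same order and signature. For $N=6,10$ they satisfy $2Q=0$, and these data determine them. For $N=12$ each is $xy/4$ plus a form of order $2^6$ with at most four generators and $4Q=0$. That form is a form on $\ZZ_2^2$ plus an even block on $\ZZ_4^2$. The 3-part has odd rank, so the signature of the 2-part is $\pm2$, and the form on $\ZZ_2^2$ is $\pm(x^2+y^2)/4$. Adding a generator of $\ZZ_2^2$ to a generator of the block $(x^2+xy+y^2)/4$ converts that block into $xy/4$. So the 2-parts agree here too.

\vskip 0.1in
It remains to understand the split roots. Call $u\in L$, with $u^2=2n>0$, a {\em splitting vector} if $u/2n\in L^*$. Equivalently, $\ZZ u$ is an orthogonal summand of $L$. Since $Q(u/2n)=1/4n$, we must have $4n|N$. The vector
\begin{equation}\label{split}
u'=\sqrt N\,u/2n
\end{equation}
is a splitting vector of $L'$, with $n'=N/4n$. Because $L$ contains $U$, a splitting vector with $n=1$ exists exactly when $\DD$ has an element of order two with $Q=1/4$.

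\vskip 0.1in\noindent
{\bf Lemma 4.} {\em Splitting vectors exist exactly for the shapes marked $(\star)$. For each such vector, $u/n$ is a root. There are at most two mutually orthogonal splitting vectors of a given norm.}

\vskip 0.05in\noindent
{\em Proof.} If $n=1$, then $u$ is a root because $F_0=q^{-1}+\cdots$. Only $N=4,8,12$ can occur, and we go through these cases.

The three unmarked shapes with $4|N$ have $g'=g$, and $g^{N/2}$ has shape $1^{-8}2^{16}$. The fixed lattice of this involution is $U(2)^4$, the indefinite counterpart of the Leech sublattice $E_8(2)$ \cite{hm}. So all norms in $K$ are divisible by 4. A splitting vector has its $U$-component in $2U$, and hence $n$ is even. Likewise $n'$ is even, which contradicts $nn'=N/4\le3$.

For $1^42^24^4$ we have $n=1$, and $u_1$ is an example. For later use, $K^*/K\cong\ZZ_2^2\times\ZZ_4^4$ has $Q=(x^2+y^2)/4$ on the first factor and even blocks on the second. Its elements of order two have $Q\in\{0,\frac14,\frac12\}$, and 32 of them have $Q=\frac14$.

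For $1^22^14^18^2$ we have $K^*/K\cong\ZZ_2\times\ZZ_4\times\ZZ_8^2$ \cite{gs}. So $\DD$ is the orthogonal sum of a $\ZZ_2$ with $Q=\pm\frac14$, a $\ZZ_4$, and two even blocks on $\ZZ_8^2$. Twice the generator of $\ZZ_4$ has $Q=\frac12$. Hence $n=1$ occurs, and by (\ref{split}) so does $n=2$. Let $u$ have $n=2$. We must show that $C_4(u/2)>0$. Take $u/4$ as the generator of $\ZZ_4$, and let $b$ be the number of blocks $(x^2+xy+y^2)/8$. Milgram's formula reads $1\pm1+4b\equiv-2$ mod 8, so $b$ is odd. In $G_4(u/2)$ the $\ZZ_2$ contributes a positive factor, and the $\ZZ_4$ contributes $\sum_je(-(j^2+j)/2)=4$. The even blocks contribute a factor of sign $(-1)^b$. Thus $G_4(u/2)<0$. On the other hand, the formula for $\eta(x-\frac12)$ gives
\[
\eta_g(x-\tfrac12)=-\frac{\eta(2x)^7\,\eta(8x)^2}{\eta(x)^2\,\eta(4x)} .
\]
Write $M_4\tau=-1/\sigma$, so that $\sigma/8=x-\frac12$ with $x=-1/8\tau$. Applying the inversion formula for $\eta$ before and after this identity, we find that $f_4$ is a positive multiple of
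\[
-\,\frac{\eta(\tau)^2\,\eta(4\tau)^7}{\eta(2\tau)\,\eta(8\tau)^2}.
\]
So $a_4<0$, and $C_4(u/2)>0$ as required.

For $g=1^12^23^14^{-2}12^2$, the power $g^3$ has shape $1^42^24^4$. The element $t=g^4$ has order three, and averaging over it is defined over the 2-adic integers. Hence the 2-part of $K^*/K$, which has order 4, is the $t$-invariant part of the group $\ZZ_2^2\times\ZZ_4^4$ just described. As 3 does not divide 32, $t$ fixes an element of order two with $Q=\frac14$, so $n=1$ occurs. No element of order two in $\DD$ has $Q=\frac34$, so $n=3$ does not occur. By (\ref{split}), the dual model has splitting vectors with $n=3$ only. There $u/3$ has order 3, and 3 is an allowed level coprime to 4. So $u/3$ is a root.

Finally, $j$ orthogonal splitting vectors with $n=1$ give a direct summand $\ZZ_2^j$ of $\DD$. The groups above show that $j\le2$. The cases $n=2,3$ follow by (\ref{split}). $\Box$

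\vskip 0.1in
We can now finish both proofs. Let $\alpha$ be a root of level $k$ and of order $k_0$, a divisor of $k$. Then $\alpha\cdot k_0\alpha=2k_0/k$ is an integer, so $k_0=k$ or $k_0=k/2$. In the second case $u=k_0\alpha$ is a splitting vector and $\alpha=u/2n$. By Lemma 4 the vector $2\alpha$ would also be a root, which is impossible. Every root therefore has order equal to its level, and Theorem 1 is proved. Equivalently, {\em every coroot is primitive in $L$}. The split roots are precisely the vectors $u/n$.

If $\alpha$ is a non-split root of level $k$, then $\alpha^\vee\cdot L=k\ZZ$. So $\alpha'=\alpha^\vee/\sqrt N$ has order $d$ in $L'^*/L'$, and by Lemma 3 and Theorem 1 it is a root of level $d$. It is non-split because $\alpha^\vee$ is primitive. If $\alpha=u/n$ is split, then $\alpha^\vee=u$, and $u'/n'=2\alpha^\vee/\sqrt N$ is a split root of the dual model. Exchanging $g$ with $g'$ shows that we have found all the dual roots. This is (\ref{dual}), and (b) follows at once since the dual character lattice is $L/\sqrt N$.

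A split root has even pairing with every coroot. In a simple Lie algebra, only the long roots of $sp(j)$, $j\ge1$, have this property. Up to sign they are $j$ orthogonal vectors, conjugate under the Weyl group and hence all split, so $j\le2$ by Lemma 4. The dual factor has the same Weyl group, and $sp(1)$ and $sp(2)\cong so(5)$ are their own GNO duals. This proves (a). For (c), the GNO dual group has $\alpha$ as a coroot, and $\alpha$ is divisible by two in its cocharacter lattice $L^*$. We have just shown that this happens in none of our models. Theorem 2 is proved.

\vskip 0.1in
The exception in (c) need not contradict Fricke S-duality. Let me offer an interpretation, which I have not derived and on which nothing above depends. A split root of level $n$ is paired with one of level $n'=N/4n$. Suppose that the complex couplings of the two factors are $\tau=nS+\frac12$ and $\tau'=n'S'+\frac12$, so that their theta angles are shifted by $\pi$. Then $S'=-1/NS$ gives
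\begin{equation}
\tau'=\frac{\tau-1}{2\tau-1}.
\end{equation}
This transformation lies in $\Gamma_0(2)$, which is expected to take the ${\rm Sp}(j)$ gauge theory to itself \cite{ast}.

\vskip 0.1in
Let us return to the $\ZZ_2$ model, and ask in what sense four dimensions is special. The observation of \cite{cp,talk} concerns one family of groups. It can be promoted to a statement about the entire moduli space.

\vskip 0.1in\noindent
{\bf Theorem 3.} {\em For $3\le D\le8$, the set of gauge algebras of the $D$-dimensional $\ZZ_2$ CHL string is closed under GNO duality if and only if $D=4$.}

\vskip 0.05in\noindent
{\em Proof.} The case $D=4$ is \cite{mik}, or Theorem 2. In general $L=E_8(2)\oplus U(2)\oplus U^{9-D}$, and the roots are the vectors of norm 2 in $L$ and of norm 1 in $L^*$ \cite{mik}. For $j\ge3$, a factor $so(2j+1)$ embeds the root lattice ${\sf D}_j$ in $L$. A factor $sp(j)$ embeds it in $L^*(2)=E_8\oplus U\oplus U(2)^{9-D}$. Reduce mod 2 and divide by the radical. Then $x^2/2$ becomes the non-degenerate quadratic form of plus type over ${\mathbb F}_2$, in dimension $18-2D$ for $L$ and in dimension 10 for $L^*(2)$.

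The reduction of ${\sf D}_{10}$ has rank 8, and $x^2/2$ is odd on the radical vector $(1,\dots,1)$. So it cannot be mapped, preserving $x^2/2$, to a non-degenerate space of dimension at most 8. Hence $so(21)$ does not occur for $D\ge5$, whereas $sp(10)$ occurs for all $D\le8$ \cite{cp}.

The lattice ${\sf D}_{11}$ contains ${\sf A}_{10}$, whose reduction is non-degenerate of minus type because its determinant is $11\equiv3$ mod 8. Hence $sp(j)$ with $j\ge11$ never occurs. But for $D=3$ we have $L\cong{\sf D}_{12}\oplus{\sf D}_4(-1)\oplus U(2)^3$. Indeed, both sides are 2-elementary of signature $(15,7)$ and determinant $-2^{10}$, with integral norms on the dual lattice, and these data determine the lattice \cite{nik}. A generic $\Pi$ orthogonal to ${\sf D}_{12}$ gives $so(25)$, whose dual $sp(12)$ is absent. $\Box$

\vskip 0.1in
In conclusion, the pairing of electric and magnetic gauge algebras found in the $\ZZ_2$ model holds at every point of all 21 moduli spaces. It is a consequence of the modular covariance of the orbifold and of its current algebras. The global form of the group gives a finer test, and the naive duality fails it exactly when a massless root splits off the charge lattice.

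\vskip 0.1in
Three questions are left open. {\bf Type II duals}: {\em Does an analogue of (\ref{dual}) hold for the shapes with $\epsilon_1=0$, whose proposed duals are type II orbifolds?} Lemma 2 uses roots of level $N$, which are not available there. {\bf Anomalous shapes}: {\em What is the statement when level matching requires a modified shift?} The lattice $L$ then takes a different form. {\bf Theta angles}: {\em Can the shift by $\pi$ at the split roots be computed from the fivebrane?} Such a computation would test Fricke S-duality in a way that the charge lattice alone cannot.

\end{document}
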